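\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\capa}{{\rm Cap}}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp comparison of Monge-Amp\`ere capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound any Monge-Amp\`ere capacity on a compact K\"ahler manifold of dimension $n\geq 2$ by an explicit function of any other one. The main term has exponent $1/n$, and its coefficient is given by the deficit in the Minkowski inequality for non-pluripolar products. Exponent and coefficient are optimal on every such manifold. On projective manifolds the whole bound is optimal, up to constants, for every potential.
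\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The capacity of Bedford and Taylor \cite{BT82} has been a basic tool for complex Monge-Amp\`ere equations since the work of Ko{\l}odziej \cite{Kol98}. Each extension of the theory, to compact manifolds \cite{GZ05}, to big classes \cite{BEGZ10} and to prescribed singularities \cite{DnL15,DDL2}, has brought a capacity of its own. In this note we determine how much is lost in passing from one of these capacities to another.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq 2$. By a \emph{weight} we mean a pair $(\theta,\psi)$, where $\theta$ is a smooth closed real $(1,1)$-form in a big class, $\psi\in\PSH(X,\theta)$, and the non-pluripolar mass $m_\psi:=\int_X\theta_\psi^n$ is positive. Its capacity is defined on Borel sets by
\[
\capa_{\theta,\psi}(E):=\sup\left\{\int_E\theta_u^n\ :\ u\in\PSH(X,\theta),\ \psi-1\leq u\leq\psi\right\}.
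\]
Adding a constant to $\psi$ does not change it, and we normalize weights by $\sup_X\psi=0$.

C.~H. Lu \cite[Theorem 1.1]{Lu21} proved that any two weights satisfy $\capa_{\theta,\psi}\leq f(\capa_{\eta,\varphi})$ for some continuous function $f$ with $f(0)=0$. The result appears in this form in \cite[Theorem 4.1]{DDL25} and in the recent work \cite{PSWZ26}. The bound $f(s)=Cs^{1/n}$, with an unspecified constant, was obtained for potentials with minimal singularities in \cite{DiN15} and \cite[Section 2.4]{DDL1}, and between $\capa_{\omega,0}$ and the capacity of a model $\omega$-psh potential in \cite[Lemma 3.4]{Lu21}. These proofs go through inequalities of Alexander-Taylor type \cite{AT84}.

We show that $f$ is governed by two quantities. The first is the number
\[
\Delta:=\left(\frac{I^n}{m_\varphi}\right)^{\frac1{n-1}}-m_\psi,\qquad\text{where}\quad I:=\int_X\theta_\psi^{n-1}\wedge\eta_\varphi .
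\]
The Minkowski inequality $I^n\geq m_\psi^{n-1}m_\varphi$ of \cite{DDL4} says that $\Delta\geq0$. The same deficit occurs in Diskant's inequality, see \cite{BFJ09}. The second is the function
\[
\rho_\psi(t):=\sup\left\{\int_{\{v<-t\}}\theta_\psi^n\ :\ v\in\PSH(X,\omega),\ \sup_Xv=0\right\},\qquad t>0.
\]
It depends on the weight only through the measure $\theta_\psi^n$, and it decreases to $0$ as $t\to+\infty$.

\begin{theorem}\label{thm: main}
Let $(\theta,\psi)$ and $(\eta,\varphi)$ be weights. For every $\varepsilon>0$ there is $c>0$ such that, for all $s>0$ and all Borel sets $E$ with $\capa_{\eta,\varphi}(E)\leq s$,
\[
\capa_{\theta,\psi}(E)\leq\left(n\Delta^{\frac{n-1}{n}}+\varepsilon\right)s^{1/n}+\rho_\psi\big(c\,s^{-1/n}\big).
\]
\end{theorem}

The last term is easy to estimate for the usual classes of potentials. The envelope $P_\theta[\psi]$ and model potentials are recalled in Section \ref{sec: prelim}.

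\begin{corollary}\label{cor: model}
Let $(\theta,\psi)$ and $(\eta,\varphi)$ be weights.
\begin{enumerate}
\item[(a)] If $\psi$ is a model potential then, as $\capa_{\eta,\varphi}(E)\to0$,
\[
\capa_{\theta,\psi}(E)\leq\left(n\Delta^{\frac{n-1}{n}}+o(1)\right)\capa_{\eta,\varphi}(E)^{1/n}.
\]
\item[(b)] If $\psi,\varphi$ are model potentials and $\theta,\eta\leq\omega$, then $\capa_{\theta,\psi}\leq C(\capa_{\eta,\varphi}/m_\varphi)^{1/n}$, where $C$ depends only on $(X,\omega)$.
\item[(c)] If $P_\theta[\psi]-\psi$ is bounded then $\capa_{\theta,\psi}\leq C\,\capa_{\eta,\varphi}^{1/n}$. If it belongs to $L^p(\theta_\psi^n)$, $p>0$, then $\capa_{\theta,\psi}\leq C\,\capa_{\eta,\varphi}^{p/(n(p+1))}$. Here $C$ depends on the weights.
\end{enumerate}
\end{corollary}

The coefficient $n\Delta^{(n-1)/n}$ is attained on every manifold and for all values of the masses.

\begin{theorem}\label{thm: constant}
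Given any positive values for $m_\psi$, $m_\varphi$ and $\Delta$, there are weights $(\theta,\psi)$, $(\eta,\varphi)$ on $X$ which realize them, with $\theta,\eta$ K\"ahler, $\psi$ a model potential and $\varphi=0$, and there are compact sets $E_t$ with $0<\capa_{\eta,\varphi}(E_t)\to0$, such that
\[
\lim_{t\to+\infty}\frac{\capa_{\theta,\psi}(E_t)}{\capa_{\eta,\varphi}(E_t)^{1/n}}=n\Delta^{\frac{n-1}{n}}.
\]
\end{theorem}

On a projective manifold both terms in Theorem \ref{thm: main} are needed for each individual $\psi$.

\begin{theorem}\label{thm: modulus}
Assume that $X$ is projective. Let $(\theta,\psi)$ be a weight and let $F:[0,+\infty)\to[0,+\infty)$ be non-decreasing. The following are equivalent.
\begin{enumerate}
\item[(i)] For every weight $(\eta,\varphi)$ there is $C>0$ such that $\capa_{\theta,\psi}\leq CF(C\,\capa_{\eta,\varphi})$.
\item[(ii)] There is $C>0$ such that $s^{1/n}+\rho_\psi(s^{-1/n})\leq CF(Cs)$ for all small $s>0$.
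\end{enumerate}
\end{theorem}

For instance, (i) holds with $F(s)=s^{a/n}$, $a>0$, if and only if $a\leq1$ and $\rho_\psi(t)=O(t^{-a})$. We do not know whether projectivity is needed here. Note also that both optimality statements concern the worst case: particular pairs, such as the capacities of two K\"ahler forms, obey better bounds.

To prove Theorem \ref{thm: main} we push $\varphi$ down on $E$ by an amount $\lambda$, chosen so that at most a fraction $x$ of its Monge-Amp\`ere mass moves onto $E$. Let $h$ be the resulting potential. An integration by parts bounds $\capa_{\theta,\psi}(E)$, up to the term $\rho_\psi$, by $n/\lambda$ times the mass of $\eta_h\wedge\theta_\psi^{n-1}$ on the region where $h$ is far below $\varphi$. The total mass of this measure is $I$. A localized Minkowski inequality shows that a definite part of it lies outside that region. The deficit $\Delta$ appears when we optimize in $x$.

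\subsection*{Organization of the note}
Section \ref{sec: prelim} collects the tools that we use. Theorem \ref{thm: main} and Corollary \ref{cor: model} are proved in Section \ref{sec: comparison}, and the two optimality theorems in Section \ref{sec: optimal}.

\section{Preliminaries}\label{sec: prelim}
We write $\theta_u=\theta+dd^cu$, with $dd^c$ normalized by $(dd^c\log|z|)^n=\delta_0$. Products of currents are non-pluripolar products in the sense of \cite{BEGZ10}, and all classes are big. We write $u\simeq v$ if $u-v$ is bounded, and ``q.e.'' means outside a pluripolar set.

\subsection{Non-pluripolar products}
These products are multilinear, put no mass on pluripolar sets, and are local in the plurifine topology \cite[Proposition 1.4]{BEGZ10}. We also use the following results.

\begin{enumerate}
\item[(P1)] The mass $\int_X\theta^1_{u_1}\wedge\dots\wedge\theta^n_{u_n}$ does not decrease when the $u_j$ are replaced by less singular potentials. In particular it depends only on their singularity types \cite{WN19}, \cite[Theorem 1.1]{DDL2}. If $u_j\simeq u$ and $u_j$ increases a.e. to $u$, then $\theta_{u_j}^n\to\theta_u^n$ weakly \cite[Theorem 2.3]{DDL2}.
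\item[(P2)] If $u\simeq v$ then $\int_{\{u<v\}}\theta_v^n\leq\int_{\{u<v\}}\theta_u^n$ \cite[Corollary 3.6]{DDL2}.
\item[(P3)] If $u\leq v$ then ${\bf 1}_{\{u=v\}}\theta_u^n\leq{\bf 1}_{\{u=v\}}\theta_v^n$ \cite[Lemma 4.5]{DDL5}.
\item[(P4)] If $\nu$ is a positive measure, $f\geq0$, $\eta_h^n\geq\nu$ and $\theta_w^n\geq f\nu$, then $\eta_h\wedge\theta_w^{n-1}\geq f^{(n-1)/n}\nu$ \cite{Din09}, \cite[Proposition 1.11]{BEGZ10}.
\item[(P5)] If $f_1,f_2$ are bounded differences of quasi-psh functions and $T=\theta^2_{u_2}\wedge\dots\wedge\theta^n_{u_n}$, then $\int_Xf_1\,dd^cf_2\wedge T=\int_Xf_2\,dd^cf_1\wedge T$ \cite{Xia19}, \cite[Theorem 1.2]{Lu21}. Here $dd^c(u-v)\wedge T$ stands for $\theta_u\wedge T-\theta_v\wedge T$.
\end{enumerate}

\subsection{Envelopes and model potentials}
If $f$ is a quasi-psh function, or the minimum of two such functions, $P_\theta(f)$ denotes the largest $\theta$-psh function below $f$. When it is not identically $-\infty$, its Monge-Amp\`ere measure is carried by the contact set $\{P_\theta(f)=f\}$ \cite[Theorem 2.2]{DDL25}.

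For a weight $(\theta,\psi)$ we set $P_\theta[\psi]:=(\sup_{k>0}P_\theta(\min(\psi+k,0)))^*$, and we call $\psi$ a \emph{model potential} if $P_\theta[\psi]=\psi$. By \cite[Remark 2.5, Theorems 3.8 and 3.12]{DDL2}, $\phi:=P_\theta[\psi]$ is always a model potential, $\psi\leq\phi\leq0$, $m_\phi=m_\psi$, and $\theta_\phi^n$ is carried by $\{\phi=0\}$. Hence (P3) gives
\begin{equation}\label{eq: model}
\theta_\phi^n\leq A^n{\bf 1}_{\{\phi=0\}}\,\omega^n\qquad\text{if }\theta\leq A\omega.
\end{equation}
Let $\mathcal E(X,\theta,\phi)$ be the set of $\theta$-psh functions of mass $m_\phi$ which are more singular than $\phi$.
\begin{enumerate}
\item[(P6)] Every positive measure of mass $m_\phi$ which vanishes on pluripolar sets equals $\theta_v^n$ for some $v\in\mathcal E(X,\theta,\phi)$ \cite{DDL4}, \cite[Chapter 5]{DDL25}.
\item[(P7)] If $u,v\in\mathcal E(X,\theta,\phi)$ then $P_\theta(\min(u,v))\in\mathcal E(X,\theta,\phi)$ \cite[Lemma 5.1 and Theorem 1.2]{DDL5}.
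\end{enumerate}

\subsection{Capacities and extremal functions}
Recall from \cite{GZ17} that the functions $v\in\PSH(X,\omega)$ with $\sup_Xv=0$ form a bounded set in $L^q(\omega^n)$ for every $q<+\infty$. In particular, if $v_1,v_2,\dots$ are such functions, then
\begin{equation}\label{eq: series}
v:=\sum_{j\geq1}2^{-j}v_j\in\PSH(X,\omega)\quad\text{and}\quad\{v_j<-t\}\subset\{v<-2^{-j}t\}.
\end{equation}

\begin{lemma}\label{lem: rho}
We have $\rho_\psi(t)\to0$ as $t\to+\infty$ and $\rho_\psi(t)\to m_\psi$ as $t\to0$.
\end{lemma}
\begin{proof}
If the first claim fails, there are $\delta>0$ and normalized $v_j$ with $\theta_\psi^n(\{v_j<-4^j\})\geq\delta$. Then $\theta_\psi^n$ charges $\{v=-\infty\}$ for the function $v$ in \eqref{eq: series}, which is impossible. For the second claim, test with a smooth $\omega$-psh function which attains its maximum at exactly one point.
\end{proof}

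The next lemma is a version of the classical construction of the relative extremal function.

\begin{lemma}\label{lem: extremal}
Let $(\eta,\varphi)$ be a weight, $K\subset X$ a compact set, and $\lambda\geq1$. There is $h\in\PSH(X,\eta)$ such that
\begin{enumerate}
\item[(i)] $\varphi-\lambda\leq h\leq\varphi$ on $X$, and $h=\varphi-\lambda$ q.e. on $K$;
\item[(ii)] $\int_K\eta_h^n\leq\lambda^n\capa_{\eta,\varphi}(K)$;
\item[(iii)] ${\bf 1}_{X\setminus K}\,\eta_h^n\leq{\bf 1}_{\{h=\varphi\}}\eta_\varphi^n$;
\item[(iv)] $\capa_{\eta,\varphi}(\{h<\varphi-1\})\leq\lambda^n\capa_{\eta,\varphi}(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a decreasing sequence of smooth functions $0\leq\chi_j\leq1$, equal to $1$ on $K$, whose supports shrink to $K$. The envelopes $h_j:=P_\eta(\varphi-\lambda\chi_j)$ increase, lie between $\varphi-\lambda$ and $\varphi$, and equal $\varphi-\lambda$ on $K$. Thus $h:=(\sup_jh_j)^*$ satisfies (i). The function $u:=\lambda^{-1}h+(1-\lambda^{-1})\varphi$ lies between $\varphi-1$ and $\varphi$, and $\eta_h^n\leq\lambda^n\eta_u^n$. This gives (ii).

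Let $j\geq k$. On the open set $X\setminus{\rm supp}\,\chi_k$ the measure $\eta_{h_j}^n$ is carried by $\{h_j=\varphi\}\subset\{h=\varphi\}$. By (P3) it is bounded there by the fixed measure ${\bf 1}_{\{h=\varphi\}}\eta_\varphi^n$. We obtain (iii) by letting $j\to+\infty$, using (P1), and then $k\to+\infty$.

Finally, if $u$ is $\eta$-psh and $\varphi-1\leq u\leq\varphi$, then $\{h<\varphi-1\}\subset\{h<u\}\subset\{h<\varphi\}$. By (P2) and (iii),
\[
\int_{\{h<\varphi-1\}}\eta_u^n\leq\int_{\{h<\varphi\}}\eta_h^n\leq\int_K\eta_h^n,
\]
so (iv) follows from (ii).
\end{proof}

\section{Comparison of Monge-Amp\`ere capacities}\label{sec: comparison}
We begin with a Chern-Levine-Nirenberg inequality in the spirit of \cite[Lemma 3.1]{Lu21}, in which we keep track of where the error term lives.

\begin{lemma}\label{lem: CLN}
Let $u,\psi\in\PSH(X,\theta)$ with $\psi-B\leq u\leq\psi$, and set $S_u:=\sum_{j=0}^{n-1}\theta_u^j\wedge\theta_\psi^{n-1-j}$. Let $g\simeq h$ be $\eta$-psh functions which agree on a plurifine open Borel set $U$, possibly empty. Then
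\[
\int_X(g-h)(\theta_u^n-\theta_\psi^n)=\int_X(u-\psi)(\eta_g-\eta_h)\wedge S_u\leq B\int_{X\setminus U}\eta_h\wedge S_u.
\]
\end{lemma}
\begin{proof}
Since $\theta_u^n-\theta_\psi^n=dd^c(u-\psi)\wedge S_u$, the equality is (P5). By locality, $U$ does not contribute to the middle integral. On $X\setminus U$ we use $-B\leq u-\psi\leq0$.
\end{proof}

For the rest of this section we fix two weights $(\theta,\psi)$, $(\eta,\varphi)$ and a constant $A>0$ with $\theta,\eta\leq A\omega$. A \emph{candidate} is a $\theta$-psh function $u$ with $\psi-1\leq u\leq\psi$. By (P1), $\int_X\eta_h\wedge S_u=nI$ for every candidate $u$ and every $\eta$-psh function $h\simeq\varphi$.

\begin{proposition}\label{prop: basic}
Let $K,\lambda,h$ be as in Lemma \ref{lem: extremal} and let $0<b<\lambda$. For every candidate $u$,
\begin{equation}\label{eq: basic}
\int_K\theta_u^n\leq\int_{\{h<\varphi-b\}}\theta_\psi^n+\frac1{\lambda-b}\int_{\{h\leq\varphi-b\}}\eta_h\wedge S_u.
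\end{equation}
If moreover $0\leq\tau<b$ and $\lambda^n\capa_{\eta,\varphi}(K)<\int_{\{\varphi\geq-\tau\}}\eta_\varphi^n$, then
\begin{equation}\label{eq: tail}
\int_{\{h<\varphi-b\}}\theta_\psi^n\leq\rho_\psi\left(\frac{b-\tau}{A}\right).
\end{equation}
\end{proposition}
\begin{proof}
Put $g:=\max(h,\varphi-b)$. The function $g-h$ takes values in $[0,\lambda-b]$, equals $\lambda-b$ q.e. on $K$, and vanishes outside $\{h<\varphi-b\}$. Thus \eqref{eq: basic} follows from Lemma \ref{lem: CLN} with $U=\{h>\varphi-b\}$.

Under the additional assumption, Lemma \ref{lem: extremal} gives
\[
m_\varphi=\int_X\eta_h^n<\int_{\{\varphi\geq-\tau\}}\eta_\varphi^n+\int_{\{h=\varphi\}}\eta_\varphi^n.
\]
The two sets on the right must therefore meet, so $\sup_Xh\geq-\tau$. The function $v:=(h-\sup_Xh)/A$ is $\omega$-psh with supremum $0$. Since $\varphi\leq0$, we have $v<-(b-\tau)/A$ on $\{h<\varphi-b\}$. This proves \eqref{eq: tail}.
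\end{proof}

Bounding the last integral in \eqref{eq: basic} by $nI$ already gives the right exponent. The next two lemmas are needed for the right constant. The first one allows us to replace $\psi$ in that integral by any potential at bounded distance.

\begin{lemma}\label{lem: replace}
Let $h\in\PSH(X,\eta)$ with $h\simeq\varphi$ and $h\leq\varphi$. Let $w\in\PSH(X,\theta)$ with $|w-\psi|\leq k$. For every candidate $u$ and every $b>0$,
\[
\int_{\{h\leq\varphi-b\}}\eta_h\wedge S_u\leq nI-n\int_{\{h=\varphi\}}\eta_h\wedge\theta_w^{n-1}+\frac{C_1(k+1)}b,
\]
where $C_1:=2n(n-1)\int_X\eta_\varphi^2\wedge\theta_\psi^{n-2}$.
\end{lemma}
\begin{proof}
Put $g:=\max(h,\varphi-b)$ and $\chi:=(\varphi-g)/b$. Outside a pluripolar set we have $0\leq\chi\leq1$, $\chi=1$ on $\{h\leq\varphi-b\}$, and $\chi=0$ on $\{h=\varphi\}$. Let $u'\in\{u,\psi\}$ and let $R$ be a product of $n-2$ factors taken from $\theta_u,\theta_\psi,\theta_w$. By (P5) and (P1),
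\begin{align*}
\int_X\chi\,(\theta_{u'}-\theta_w)\wedge\eta_h\wedge R&=\frac1b\int_X(u'-w)(\eta_\varphi-\eta_g)\wedge\eta_h\wedge R\\
&\leq\frac{2(k+1)}b\int_X\eta_\varphi^2\wedge\theta_\psi^{n-2}.
\end{align*}
We use this to replace by $\theta_w$, one at a time, the $n-1$ factors in each of the $n$ terms of $S_u$. We obtain
\[
\int_{\{h\leq\varphi-b\}}\eta_h\wedge S_u\leq\int_X\chi\,\eta_h\wedge S_u\leq n\int_X\chi\,\eta_h\wedge\theta_w^{n-1}+\frac{C_1(k+1)}b.
\]
The lemma follows since $\eta_h\wedge\theta_w^{n-1}$ has total mass $I$.
\end{proof}

The second lemma is the localized Minkowski inequality. As in \cite{Dem93,BEGZ10,DDL4}, it comes from solving a Monge-Amp\`ere equation. The additional point is to stay within a uniform distance of $\psi$.

\begin{lemma}\label{lem: Minkowski}
Given $a>0$ and $\delta\in(0,1)$, there is $k>1$ with the following property. Let $h\in\PSH(X,\eta)$, and let $\nu$ be a positive measure carried by a Borel set $D$, with $\nu\leq\eta_h^n$, $\nu\leq\eta_\varphi^n$ and $\nu(X)\geq a$. Then there is $w\in\PSH(X,\theta)$ such that $|w-\psi|\leq k$ and
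\[
\int_D\eta_h\wedge\theta_w^{n-1}\geq(1-\delta)\,m_\psi^{\frac{n-1}n}\,\nu(X)^{\frac1n}.
\]
\end{lemma}
\begin{proof}
Using Lemma \ref{lem: rho} for the weight $(\eta,\varphi)$, we choose $k>1$ such that
\begin{equation}\label{eq: choice k}
\int_{\{\psi\leq-k\}}\theta_\psi^n+\frac{m_\psi}a\,\rho_\varphi\left(\frac{k-1}A\right)\leq\delta m_\psi.
\end{equation}
Set $\nu':=m_\psi\nu/\nu(X)$. By (P6) there is $v\in\mathcal E(X,\theta,P_\theta[\psi])$ with $\theta_v^n=\nu'$ and $\sup_Xv=0$. Put
\[
v_k:=P_\theta(\min(v,\psi+k)),\qquad w:=\max(v_k,\psi-k),\qquad Q:=\{v_k=v>-k\}.
\]
Clearly $|w-\psi|\leq k$. By (P7) the measure $\theta_{v_k}^n$ has mass $m_\psi$. It is carried by the union of the three sets $\{v_k=\psi+k\}$, $\{v_k=v\leq-k\}$ and $Q$, and we apply (P3) on each of them.

The first set lies in $\{\psi\leq-k\}$, because $v_k\leq0$. Its mass is therefore at most the first term of \eqref{eq: choice k}. The second set has mass at most $\nu'(\{v\leq-k\})$. As $\nu'\leq(m_\psi/a)\eta_\varphi^n$ and $v/A$ is $\omega$-psh, this is at most the second term of \eqref{eq: choice k}. So $Q$ has mass at least $(1-\delta)m_\psi$, and
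\[
{\bf 1}_Q\theta_{v_k}^n=f\nu'\quad\text{with}\quad0\leq f\leq1,\quad\int_Xf\,d\nu\geq(1-\delta)\nu(X).
\]
Since $\psi\leq0$ we have $Q\subset\{v_k>\psi-k\}$, and locality gives $\theta_w^n\geq f\nu'$. By (P4) and the inequality $f^{(n-1)/n}\geq f$,
\[
\eta_h\wedge\theta_w^{n-1}\geq\left(\frac{m_\psi}{\nu(X)}\right)^{\frac{n-1}n}f\nu.
\]
It remains to integrate over $D$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm: main}}

{\bf Step 1.} We choose the parameters. For $x\in(0,1)$ and $\delta\in[0,1)$ set
\[
L(x,\delta):=n\,\frac{I-(1-\delta)\,m_\psi^{(n-1)/n}\big((1-x)m_\varphi\big)^{1/n}}{(1-\delta)(xm_\varphi)^{1/n}}.
\]
By the definition of $\Delta$,
\[
L(x,0)=n\,x^{-1/n}\left((m_\psi+\Delta)^{\frac{n-1}n}-m_\psi^{\frac{n-1}n}(1-x)^{\frac1n}\right).
\]
If $\Delta>0$, this equals $n\Delta^{(n-1)/n}$ at $x=\Delta/(m_\psi+\Delta)$. If $\Delta=0$, it tends to $0$ as $x\to0$, because $n\geq2$. In both cases we can fix $x,\delta\in(0,1)$ with
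\[
L(x,\delta)<n\Delta^{\frac{n-1}n}+\varepsilon.
\]
We then fix $\tau\geq0$ with $\int_{\{\varphi\geq-\tau\}}\eta_\varphi^n>xm_\varphi$, and we let $k$ be given by Lemma \ref{lem: Minkowski} for $\delta$ and $a:=(1-x)m_\varphi$.

{\bf Step 2.} We treat small values of $s$. Put $\lambda:=(xm_\varphi/s)^{1/n}$ and $b:=\delta\lambda$, and assume $s$ so small that $\lambda\geq1$ and $b>2\tau$. Let $K\subset E$ be compact, and let $h$ be given by Lemma \ref{lem: extremal}. Since $\lambda^n\capa_{\eta,\varphi}(K)\leq xm_\varphi$, the measure $\nu:={\bf 1}_{X\setminus K}\eta_h^n$ has mass at least $(1-x)m_\varphi$. It is bounded by $\eta_\varphi^n$ and carried by $D:=\{h=\varphi\}$.

Let $w$ be given by Lemma \ref{lem: Minkowski}. For every candidate $u$, Lemma \ref{lem: replace} yields
\[
\int_{\{h\leq\varphi-b\}}\eta_h\wedge S_u\leq nI-n(1-\delta)\,m_\psi^{\frac{n-1}n}\big((1-x)m_\varphi\big)^{\frac1n}+\frac{C_1(k+1)}{\delta\lambda}.
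\]
Inserting this and \eqref{eq: tail} into \eqref{eq: basic}, we get
\[
\int_K\theta_u^n\leq\rho_\psi\left(\frac{\delta\lambda}{2A}\right)+L(x,\delta)\,s^{1/n}+\frac{C_1(k+1)}{\delta(1-\delta)\lambda^2}.
\]
The last term is a constant multiple of $s^{2/n}$. Taking the supremum over $K$ and $u$ proves the theorem for $s\leq s_0$, with any $c\leq\delta(xm_\varphi)^{1/n}/(2A)$. Here $s_0>0$ does not depend on $E$.

{\bf Step 3.} By Lemma \ref{lem: rho} we can decrease $c$ so that $\varepsilon s_0^{1/n}+\rho_\psi(cs_0^{-1/n})\geq m_\psi$. Since $\capa_{\theta,\psi}\leq m_\psi$, the inequality then holds for $s>s_0$ as well. \qed

\medskip
Proposition \ref{prop: basic} is also valid on a Riemann surface, where $I=m_\varphi$. Taking $x$ close to $1$ and $\delta$ small, it gives the theorem for $n=1$ with the coefficient $1+\varepsilon$.

\subsection*{Proof of Corollary \ref{cor: model}}
If $\psi$ is a model potential, \eqref{eq: model} and Chebyshev's inequality give $\rho_\psi(t)=O(t^{-2})$. Thus (a) follows from Theorem \ref{thm: main}.

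For (b) we take $A=1$ and set $V:=\int_X\omega^n$. By (P1) we have $m_\psi\leq V$ and $I\leq V$. By \eqref{eq: model} we have $\rho_\psi(t)\leq C_0/t$ with $C_0=C_0(X,\omega)$, and $\eta_\varphi^n$ is carried by $\{\varphi=0\}$. Let $\capa_{\eta,\varphi}(E)\leq s$ and $\lambda:=(m_\varphi/(2s))^{1/n}$. If $\lambda\geq1$, Proposition \ref{prop: basic} with $\tau=0$ and $b=\lambda/2$ gives
\[
\capa_{\theta,\psi}(E)\leq 2(C_0+nV)/\lambda.
\]
For $\lambda<1$ this bound is trivial, and (b) follows.

For (c), put $\phi:=P_\theta[\psi]$ and $\psi_k:=\max(\psi,\phi-k)$. Let $v\in\PSH(X,\omega)$ with $\sup_Xv=0$. We apply Lemma \ref{lem: CLN} to the $\theta$-psh functions $\psi_k\leq\phi$ and the $\omega$-psh functions $g=0$, $h=\max(v,-t)$. Together with \eqref{eq: model} this gives
\[
t\int_{\{v<-t\}}\theta_{\psi_k}^n\leq\int_X|v|\,\theta_\phi^n+nk\int_X\omega\wedge\theta_\phi^{n-1}\leq C(1+k).
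\]
Since $\theta_\psi^n=\theta_{\psi_k}^n$ on $\{\psi>\phi-k\}$, we obtain
\[
\rho_\psi(t)\leq\int_{\{\psi\leq\phi-k\}}\theta_\psi^n+\frac{C(1+k)}t.
\]
If $\phi-\psi$ is bounded, a fixed large $k$ gives $\rho_\psi(t)=O(1/t)$. If $\phi-\psi\in L^p(\theta_\psi^n)$, the choice $k=t^{1/(p+1)}$ gives $\rho_\psi(t)=O(t^{-p/(p+1)})$. We conclude by Theorem \ref{thm: main}. \qed

\section{Optimality}\label{sec: optimal}

\subsection*{Proof of Theorem \ref{thm: constant}}
Let $m,m',\Delta$ be the prescribed values of $m_\psi$, $m_\varphi$ and the deficit. We rescale $\omega$ so that $V:=\int_X\omega^n=m+\Delta$. We take $\theta:=\omega$, $\varphi:=0$ and $\eta:=a\omega$, where $a^nV=m'$.

{\bf Step 1.} We concentrate the mass $\Delta$ at finitely many points. Fix $\sigma\in(0,1/2)$ with $(1-2\sigma)^{n+1}V\geq\Delta$. Every point of $X$ lies in a chart on which
\[
(1-2\sigma)\omega\leq\beta:=\tfrac12dd^c|z|^2\leq(1-\sigma)\omega.
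\]
Up to a null set, $X$ is a finite disjoint union of open sets, each contained in such a chart. By Vitali's covering theorem we find finitely many disjoint closed Euclidean balls in these charts, of total $\omega^n$-volume at least $(1-2\sigma)V$. Let $y_i$ be their centers and $r_i$ their radii. A ball of radius $r$ has $\beta^n$-volume $r^{2n}$, so $\sum_ir_i^{2n}\geq\Delta$.

Consider the function which vanishes outside the balls and equals
\[
r_i^2\log\frac{|z|}{r_i}+\frac{r_i^2-|z|^2}2
\]
on the $i$-th ball, with $z$ centered at $y_i$. It is non-positive and $C^1$ across the boundary spheres, and its $dd^c$ is at least $-\beta$ in the balls. Hence it is $(1-\sigma)\omega$-psh. Multiplying it by a suitable constant in $(0,1]$, we get $G\in\PSH(X,(1-\sigma)\omega)$ with $\sup_XG=0$, continuous away from the $y_i$, such that
\[
G=\gamma_i\log|z|+\text{smooth}\quad\text{near }y_i,\qquad\sum_i\gamma_i^n=\Delta.
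\]
Note that $(1+\sigma)G$ is $\omega$-psh.

As the poles of $G$ are isolated, the classical Monge-Amp\`ere products involving $G$ are well defined and their total masses are cohomological, see \cite{Dem93}. The non-pluripolar products are their restrictions to the complement of the poles, and only the top power charges the poles. Thus, whenever $\omega'$ is a K\"ahler form, $\kappa>0$ and $\kappa G$ is $\omega'$-psh,
\begin{equation}\label{eq: masses}
\int_X(\omega'+\kappa\,dd^cG)^n=\int_X\omega'^n-\kappa^n\Delta,\qquad\int_X\omega_G^{n-1}\wedge\omega=V.
\end{equation}

Let $\psi:=P_\omega[G]$. The functions $P_\omega(\min(G+k,0))$ are non-positive and have Lelong number at least $\gamma_i$ at $y_i$. By the Schwarz lemma they are bounded above near $y_i$ by $\gamma_i\log|z|+C$, with $C$ independent of $k$. Therefore $G\leq\psi\leq G+B$ for some constant $B$. By (P1) and \eqref{eq: masses} we have $m_\psi=m$ and $I=aV$, so the deficit is $V-m=\Delta$, as required. For large $t$ we set
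\[
E_t:=\{G\leq-t+B/\sigma\}.
\]
This compact set has non-empty interior, hence positive capacity.

{\bf Step 2.} We bound $\capa_{\omega,\psi}(E_t)$ from below. Let $q:=1/(\sigma t)\leq1$ and
\[
w:=(1-q)\psi+q(1+\sigma)G=\psi+q(G-\psi)+G/t.
\]
Then $w$ is $\omega$-psh, $w\simeq(1+1/t)G$, and $\psi+(G-B/\sigma)/t\leq w\leq\psi$. In particular $w>\psi-1$ outside $E_t$. The function $u:=\max(w,\psi-1)$ lies between $\psi-1$ and $\psi$, and it equals $w$ on $X\setminus E_t$. By (P1) and \eqref{eq: masses},
\[
\capa_{\omega,\psi}(E_t)\geq\int_X\omega_u^n-\int_X\omega_w^n=\big((1+1/t)^n-1\big)\Delta\geq\frac{n\Delta}t.
\]

{\bf Step 3.} We bound $\capa_{\eta,0}(E_t)$ from above. Put $b:=\sqrt t$, $\kappa:=1/(t-2b)$ and $v:=\kappa(\max(G,-t)+b)$. For large $t$ the bounded function $v$ is $\eta$-psh, and $v<-1$ on $E_t$. If $u$ is $\eta$-psh and $-1\leq u\leq0$, then $E_t\subset\{v<u\}\subset\{G<-b\}$. By (P2) and \eqref{eq: masses},
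\[
\int_{E_t}\eta_u^n\leq\int_{\{G<-b\}}\eta_v^n=m'-\int_{\{G\geq-b\}}\eta_{\kappa G}^n=\kappa^n\Delta+\int_{\{G<-b\}}\eta_{\kappa G}^n.
\]
Since $(dd^c\log|z|)^n$ vanishes away from the origin, we have $\eta_{\kappa G}^n\leq C|z|^{2-2n}\beta^n$ near $y_i$, with $C$ independent of $t$. The last integral is therefore $O(e^{-c\sqrt t})$ for some $c>0$. Hence
\[
\capa_{\eta,0}(E_t)\leq(\Delta+o(1))\,t^{-n}.
\]
Steps 2 and 3 show that the lower limit of the ratio is at least $n\Delta^{(n-1)/n}$. Corollary \ref{cor: model}(a) gives the opposite bound for the upper limit. \qed

\subsection*{Two lemmas on projective manifolds}
Assume from now on that $X\subset\mathbb P^N$ lies in no hyperplane. Changing $\omega$ replaces $\rho_\psi(t)$ by a function lying between $\rho_\psi(Ct)$ and $\rho_\psi(t/C)$, which does not affect Theorem \ref{thm: modulus}. We may thus take for $\omega$ the Fubini-Study form, and we set $V:=\int_X\omega^n$. The functions
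\[
\ell_j:=\log\frac{|Z_j|}{|Z|},\qquad j=0,\dots,N,
\]
are $\omega$-psh and non-positive. They satisfy $\omega+dd^c\ell_j=0$ on $\{Z_j\neq0\}$, and $\max_j\ell_j\geq-B$ with $B:=\frac12\log(N+1)$.

\begin{lemma}\label{lem: contraction}
Let $v\in\PSH(X,\omega)$, $\eta:=2\omega$ and $\varphi_j:=\max(2\ell_j,v)$. Then $\int_X\eta_{\varphi_j}^n>0$, and for $t\geq1$,
\[
\capa_{\eta,\varphi_j}(\{v<\varphi_j-t\})\leq2^nV\,t^{-n}.
\]
\end{lemma}
\begin{proof}
We have $\varphi_j\geq v$ and $\eta_v\geq\omega$, so $\int_X\eta_{\varphi_j}^n\geq V$ by (P1). Put
\[
v':=\max(v,\varphi_j-2t),\qquad w:=(1-1/t)\varphi_j+v'/t\simeq\varphi_j.
\]
On the open set $U:=\{v<2\ell_j\}$ we have $\eta_{\varphi_j}=0$, hence $\eta_w^n=t^{-n}\eta_{v'}^n$. Outside $U$ we have $w=\varphi_j$. If $u$ is $\eta$-psh and $\varphi_j-1\leq u\leq\varphi_j$, it follows that $\{v<\varphi_j-t\}\subset\{w<u\}\subset U$. By (P2),
\[
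\int_{\{v<\varphi_j-t\}}\eta_u^n\leq\int_U\eta_w^n\leq t^{-n}\int_X\eta_{v'}^n\leq2^nV\,t^{-n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem: hyperplane}
Let $K_t:=\{\ell_0\leq-t\}$. For every weight $(\theta,\psi)$ we have
\[
\liminf_{t\to+\infty}\ t\,\capa_{\theta,\psi}(K_t)>0.
\]
\end{lemma}
\begin{proof}
The Minkowski inequality gives $J:=\int_X\omega\wedge\theta_\psi^{n-1}>0$. We need only consider those $t$ for which $\capa_{\theta,\psi}(K_t)\leq1/t$. Let $h$ be given by Lemma \ref{lem: extremal} for the weight $(\theta,\psi)$, the set $K_t$ and $\lambda=2$.

Put $\ell:=\max(\ell_0,-t)$. Then $-\ell\geq0$ on $X$ and $-\ell=t$ on $K_t$, while $\theta_h^n\leq\theta_\psi^n$ outside $K_t$. Using the equality in Lemma \ref{lem: CLN}, we get
\[
2^nt\,\capa_{\theta,\psi}(K_t)\geq t\int_{K_t}\theta_h^n\geq\int_X(-\ell)(\theta_h^n-\theta_\psi^n)=\int_X(h-\psi+2)(\omega-\omega_\ell)\wedge S_h.
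\]
We could add the constant $2$ because $\omega\wedge S_h$ and $\omega_\ell\wedge S_h$ have the same mass. The latter measure is carried by $K_t$, where $h-\psi+2=0$ q.e. Since $h-\psi+2\geq0$ and $\theta_\psi^{n-1}$ is one of the terms of $S_h$, we obtain
\[
2^nt\,\capa_{\theta,\psi}(K_t)\geq\int_{\{h\geq\psi-1\}}\omega\wedge\theta_\psi^{n-1}\geq J-\capa_{\theta+\omega,\psi}(\{h<\psi-1\}).
\]
By Lemma \ref{lem: extremal}(iv), $\capa_{\theta,\psi}(\{h<\psi-1\})\leq2^n/t$. Theorem \ref{thm: main}, applied to the weights $(\theta+\omega,\psi)$ and $(\theta,\psi)$, now shows that the last term tends to $0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm: modulus}}
Assume (ii). Theorem \ref{thm: main} gives the inequality in (i) for all sets with $\capa_{\eta,\varphi}(E)\leq s_0$, where $s_0>0$ is small enough. Since (ii) forces $F>0$ on $(0,+\infty)$, and $\capa_{\theta,\psi}\leq m_\psi$, the inequality holds for the remaining sets once $C$ is increased.

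Assume (i). Let $v\leq0$ be $\omega$-psh and define $\varphi_j$ as in Lemma \ref{lem: contraction}. We have $\max_j\varphi_j\geq-2B$. Thus for $t\geq t_0:=4B+2$ the set $\{v<-t\}$ is covered by the $N+1$ sets $\{v<\varphi_j-t/2\}$. We apply (i) to the weights $(2\omega,\varphi_j-\sup_X\varphi_j)$ and use Lemma \ref{lem: contraction}. By subadditivity of the capacity, there is $C_v>0$ such that
\begin{equation}\label{eq: one v}
\int_{\{v<-t\}}\theta_\psi^n\leq\capa_{\theta,\psi}(\{v<-t\})\leq C_vF(C_vt^{-n}),\qquad t\geq t_0.
\end{equation}
Take $v=\ell_0$. Since $K_{2t}\subset\{\ell_0<-t\}$, Lemma \ref{lem: hyperplane} gives $1/t\leq CF(Ct^{-n})$ for large $t$.

It remains to find $C$ such that $\rho_\psi(t)\leq CF(Ct^{-n})$ for all $t\geq C$. Suppose that this fails for each of the constants $C_j:=j2^{jn}$. Then there are $t_j\geq C_j$ and $\omega$-psh functions $v_j$ with $\sup_Xv_j=0$ such that
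\[
\int_{\{v_j<-t_j\}}\theta_\psi^n>C_jF(C_jt_j^{-n}).
\]
Let $v$ be the sum in \eqref{eq: series} and put $T_j:=2^{-j}t_j\geq j$. We obtain
\[
\int_{\{v<-T_j\}}\theta_\psi^n>jF(jT_j^{-n}),
\]
which contradicts \eqref{eq: one v} for $j\geq\max(C_v,t_0)$. Adding the two bounds and setting $s=t^{-n}$ gives (ii). \qed

\end{document}
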